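\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lm}{\mathcal{L}_m}

\begin{document}

\title{The stable and causal $f(R,\Lm,T)$ theories of gravity\\ in the Palatini formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $f(R,\Lm,T)$ theories of gravity which, in the Palatini formalism, are free of ghosts, gradient instabilities and superluminal sound for every causal perfect fluid. They are parametrized by one function of two variables, convex in the first and concave in the second, from which the Lagrangian follows in closed form. The classification holds both for $\Lm=p$ and for $\Lm=-\rho$. It contains no $f(R)$ or $f(R,T)$ theory other than General Relativity, but it contains infinitely many non-minimally coupled ones. We derive their Newtonian limit and Friedmann-like equations. A single coefficient decides whether the Poisson equation is modified and whether polytropic stars with exponent $3/2<\gamma\le2$ have singular surfaces, and we give analytic models in which it vanishes. If a Maxwell field of unrestricted strength is also included in $\Lm$, only General Relativity remains causal.
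\end{abstract}

\section{Introduction}\label{sec:int}

The discovery that the cosmic expansion is accelerating \cite{sn} has motivated many extensions of General Relativity (GR). In one family of them, the gravitational Lagrangian depends on matter as well as on the curvature scalar $R$. The dependence may be on the matter Lagrangian $\Lm$ \cite{HL}, on the trace $T$ of the energy-momentum tensor \cite{HLNO}, or on both \cite{HH}.

Any such action can be varied with the connection independent of the metric. This Palatini formalism was applied to couplings with $\Lm$ in \cite{HKL} and to $f(R,T)$ gravity in \cite{Wu,Barr}. De Lima J\'unior, Moraes, Brito and Fortunato \cite{source} extended it to $f(R,\Lm,T)$ gravity. They obtained field equations, a Poisson equation and Friedmann-like equations, and stressed that the formalism adds no dynamical field and no Ostrogradski ghost.

The absence of new fields does not guarantee stability, because eliminating the connection changes the dynamics of matter. Palatini theories can be rewritten as GR with modified matter \cite{Flanagan,Afonso}. In the $f(R)$ case this gives sufficient conditions for well-posedness with a given fluid \cite{CV}, and also an effective sound speed that strongly affects cosmological perturbations \cite{KK}. Moreover, for generic $f(R)$, polytropic stars with $3/2<\gamma<2$ have a curvature singularity at the surface \cite{BSM}. The severity of this singularity depends on the model \cite{Olmo}, and the regularity assumed for $f$ is essential to the argument \cite{Mana}.

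A further difficulty is that the fluid action must be varied consistently inside $f$ \cite{FC,Akarsu}. This was recently done, in the metric formalism, for $f(R,T)$ \cite{BA} and $f(R,\Lm)$ \cite{BJA}. The two standard fluid actions then lead to inequivalent theories.

Here we ask which functions $f$ give a stable and causal Palatini theory whatever causal equation of state the fluid has. To our knowledge this question has not been answered before. We solve it completely, for both fluid actions. The key observation is that such a theory acts on the plane of energy density and pressure as an area-preserving map.

Section \ref{sec:br} recalls the action and the fluid variables. Section \ref{sec:pf} contains the classification, examples and the effect of electromagnetic fields. The Newtonian limit and stellar surfaces are treated in Section \ref{sec:nl}, and cosmology in Section \ref{sec:cos}. We conclude in Section \ref{sec:fr}.

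\section{A brief review of the $f(R,\Lm,T)$ theory and its fluid sources}\label{sec:br}

We use signature $(-,+,+,+)$, set $\kappa^2=8\pi$ and write $L$ for $\Lm$. The action is \cite{HH,source}
\begin{equation}\label{action}
I=\int d^4x\,\sqrt{-g}\,\F(\R,L,T),\qquad \F=\frac{f(\R,L,T)}{2\kappa^2}+L .
\end{equation}
Here $f$ is smooth and $\R=g^{\mu\nu}\R_{\mu\nu}(\Gamma)$, where $\Gamma$ is an independent torsion-free connection that does not appear in $L$. The partial derivatives of $\F$ are denoted by $\F_R$, $\F_L$ and $\F_T$.

Let $n$, $\mu$ and $s$ be the number density, chemical potential and entropy per particle of a perfect fluid. We consider both standard actions, as in \cite{BJA}.
\begin{itemize}
\item[(S)] In Schutz's action \cite{Schutz}, $L=p(\mu,s)$ and $\mu^2=-g^{\alpha\beta}V_\alpha V_\beta$. The covector $V_\alpha$ is built from velocity potentials and does not contain the metric.
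\item[(B)] In Brown's action \cite{Brown}, $L=-\rho(n,s)$ and $n=(-g_{\alpha\beta}J^\alpha J^\beta)^{1/2}/\sqrt{-g}$. Metric-independent constraint terms for the flux $J^\alpha$ are added outside $f$.
\end{itemize}
It is convenient to describe the state by $p$ and $q=\rho-p$, so that
\begin{equation}
w\equiv\rho+p=2p+q,\qquad T=2p-q .
\end{equation}
In either case $(L,T)$ are linear coordinates on the $(p,q)$ plane. An equation of state at fixed $s$ is a curve in this plane, with squared sound speed $c^2=dp/d\rho$. We call it \emph{causal} if $0<c^2<1$, that is, if $p$ and $q$ both have positive derivative with respect to $\rho$.

To treat both actions at once, define
\begin{equation}
(x,\eta,\lambda,\tau)=
\begin{cases}
(\mu,\ +1,\ 1/2,\ 3-c^{-2}) & \text{(S)},\\
(n,\ -1,\ 3/2,\ 1-3c^2) & \text{(B)}.
\end{cases}
\end{equation}
At fixed $s$ the thermodynamic relations become
\begin{equation}\label{thermo}
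dL=\eta\,w\,d\ln x,\qquad dT=\tau\,dL .
\end{equation}
If $h_{\mu\nu}=\phi g_{\mu\nu}$, and $x_E$ is built from the same $V_\alpha$ or $J^\alpha$ with $h$ in place of $g$, then
\begin{equation}\label{weight}
x=\phi^{\lambda}x_E .
\end{equation}

In case (S), Eq.~\eqref{thermo} gives $\delta T/\delta g^{\mu\nu}=-\frac12\tau w\,u_\mu u_\nu$. Dropping the second metric derivative of $L$, as is done in \cite{source}, amounts to setting $\tau=2$, which is exact only for $c^2=1$. We keep the exact value, following \cite{BA}.

\section{Stable and causal theories in the Palatini formalism}\label{sec:pf}

\subsection{Field equations in the frame of the auxiliary metric}

We first pass to the Einstein frame by the usual method \cite{Flanagan,Afonso}, in a form that does not require $f_{RR}\neq0$. Replace $\F(\R,L,T)$ by $\F(\zeta,L,T)+\phi(\R-\zeta)/2\kappa^2$. The multiplier $\phi$ enforces $\zeta=\R$, so the theory is unchanged. For $\phi>0$ and $h_{\mu\nu}=\phi g_{\mu\nu}$,
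\begin{equation}\label{Eaction}
I=\int d^4x\sqrt{-h}\left[\frac{h^{\mu\nu}\R_{\mu\nu}(\Gamma)}{2\kappa^2}+\ell\right],\qquad
\ell=\frac{1}{\phi^{2}}\left[\F(\zeta,L,T)-\frac{\phi\zeta}{2\kappa^2}\right],
\end{equation}
where $L$ and $T$ are evaluated at $x=\phi^\lambda x_E$. Variation with respect to $\Gamma$ gives the Levi-Civita connection of $h$. Variation with respect to $\zeta$ and $\phi$ gives the algebraic equations
\begin{equation}\label{trace}
\phi=2\kappa^2\F_R,\qquad \zeta\F_R-2\F+\eta\lambda w\,(\F_L+\tau\F_T)=0 .
\end{equation}
The second is the trace of the metric field equation. A \emph{regular branch} is a smooth simple root $\zeta(p,q,\tau)$ of it on which $\phi>0$.

On such a branch $\phi$ is a function of $(x,s)$. Where $dx_E/dx\ne0$, we can therefore eliminate $\zeta$ and $\phi$ by their own equations and obtain $\ell=\ell(x_E,s)$. Then \eqref{Eaction} is the action of GR with a minimally coupled fluid of the same type, (S) or (B). Its equations are the Einstein--Euler equations
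\begin{equation}\label{EE}
G_{\mu\nu}(h)=\kappa^2\left(w_EU_\mu U_\nu+p_Eh_{\mu\nu}\right),\qquad U_\mu=\sqrt\phi\,u_\mu ,
\end{equation}
with $s$ constant along the flow. Here $\ell=p_E$ in case (S) and $\ell=-\rho_E$ in case (B), and we put $w_E=\rho_E+p_E$ and $q_E=\rho_E-p_E$.

Since $\ell$ is stationary in $\zeta$ and $\phi$, only its explicit dependence on $x_E$ contributes to $w_E=\eta\,\partial\ell/\partial\ln x_E$. Hence
\begin{equation}\label{wE}
w_E=\phi^{-2}\,w\,(\F_L+\tau\F_T).
\end{equation}
Along any equation of state, \eqref{thermo} and \eqref{weight} give
\begin{equation}\label{first}
\frac{d\ell}{w_E}=\eta\,d\ln x_E=\frac{dL}{w}-\eta\lambda\,d\ln\phi .
\end{equation}
Finally, the trace equation can be rewritten as
\begin{equation}\label{zeta}
\zeta=2\kappa^2\phi\,(\eta\lambda w_E-2\ell)=\kappa^2\phi\,(q_E-2p_E).
\end{equation}

\subsection{Classification of the theories}

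Let $\D$ be an open convex subset of the quadrant $p>0$, $q>0$. It may be the whole quadrant or a small neighbourhood of one state. Consider a theory together with a regular branch, defined for $(p,q)\in\D$ and $0<c^2<1$. We call it \emph{admissible on} $\D$ if every causal equation of state in $\D$ satisfies
\begin{equation}\label{adm}
\text{(i)}\ \ w_E>0,\qquad
\text{(ii)}\ \ \frac{dx_E}{dx}>0,\qquad
\text{(iii)}\ \ 0\le c_E^2\equiv\frac{dp_E}{d\rho_E}\le1 .
\end{equation}
Condition (i) excludes ghosts. Condition (ii) ensures, as in GR, that the variables evolved by \eqref{EE} determine the physical state smoothly. Condition (iii) excludes gradient instabilities and propagation outside the light cone, which is common to $g$ and $h$.

We now describe the solutions of \eqref{adm}. A smooth function $Z(p,y)$ on an open set $\Omega$ is called a \emph{generating function} for $\D$ if
\begin{equation}\label{Zcond}
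Z_{pp}\ge0\ge Z_{yy},\qquad Z>0,\quad Z_p>0,\quad Z_y>0,\quad \Delta\equiv Z_pZ_y-ZZ_{py}>0,
\end{equation}
and if $(p,y)\mapsto(p,\,q=2Z/Z_p-2p)$ is a diffeomorphism from $\Omega$ onto $\D$. To such a function we associate
\begin{equation}\label{Zmap}
w=\frac{2Z}{Z_p},\qquad w_E=\frac{Z}{Z_y},\qquad q_E=y,\qquad p_E=\frac{w_E-y}{2},
\end{equation}
and
\begin{equation}\label{Zphi}
\phi=Z_y\quad\text{(S)},\qquad\qquad \phi=\left(4Z_y/Z_p^2\right)^{1/3}\quad\text{(B)}.
\end{equation}
We denote by $\phi_Z$, $\ell_Z$ and $\zeta_Z$ the resulting values of $\phi$, $\ell$ and \eqref{zeta}, regarded as functions of $(L,T)$. GR corresponds to $Z=2p+y$.

\begin{theorem}\label{main}
For either fluid action, a theory is admissible on $\D$ if and only if there is a generating function $Z$ for $\D$ such that the branch is $\R=\zeta_Z(L,T)$ and, near it,
\begin{equation}\label{normal}
\F=\frac{\phi_Z}{2\kappa^2}\,\R+\phi_Z^2\,\ell_Z+(\R-\zeta_Z)^2\,\mathcal K(\R,L,T)
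\end{equation}
with $\mathcal K$ smooth. The function $Z$ is unique, and the fluid solutions on the branch do not depend on $\mathcal K$. Every generating function occurs: for $\mathcal K=0$, the root $\zeta_Z$ is the only one and it is regular.

In an admissible theory $\F_T=0$ on the branch, and $0<c_E^2<1$, with
\begin{equation}\label{sound}
\frac{c_E^2}{1-c_E^2}=\frac{1}{2Z_y^2}\left[\frac{2\Delta^2}{2ZZ_{pp}+(c^{-2}-1)Z_p^2}-ZZ_{yy}\right].
\end{equation}
\end{theorem}

\begin{proof}
We begin with identities that follow from \eqref{Zmap} alone. Differentiating $q=2Z/Z_p-2p$ and $2p_E=Z/Z_y-y$ gives
\begin{equation}\label{jac}
2\Delta\,dy=2ZZ_{pp}\,dp+Z_p^2\,dq,\qquad 2Z_y^2\,dp_E=\Delta\,dp-ZZ_{yy}\,dy .
\end{equation}
We also have $d\ln Z=2dp/w+dy/w_E$ and $w_E/w=Z_p/2Z_y$. Using $2dp_E=dw_E-dy$ and $\rho=w-p$, we find
\begin{equation}\label{pot}
\frac{dp_E}{w_E}-\frac{dp}{w}=-\frac12\,d\ln Z_y,\qquad
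\frac{d\rho_E}{w_E}-\frac{d\rho}{w}=-\frac12\,d\ln\frac{Z_y}{Z_p^2}.
\end{equation}
Thus \eqref{first} holds exactly when $\phi$ is a constant multiple of \eqref{Zphi}.

Steps 1--3 below prove necessity, and Step 4 proves sufficiency.

\emph{Step 1: the dependence on $\tau$ disappears.} Assume \eqref{adm}. By (i), (ii) and \eqref{first}, $d\ell/d\ln x$ has the sign of $\eta$. So $p_E$ has positive derivative in case (S), and $\rho_E$ has in case (B). With (iii), this gives in both cases
\begin{equation}\label{mono}
\frac{d\ln x_E}{d\ln x}>0,\qquad \frac{dp_E}{d\ln x}\ge0,\qquad \frac{dq_E}{d\ln x}\ge0 .
\end{equation}
On the branch, $\phi$, $p_E$ and $q_E$ are functions of $(p,q,\tau)$. Fix these three variables. This fixes $dp/d\ln x$ and $dq/d\ln x$. However, $d\tau/d\ln x$ can take any real value, since causality does not restrict $dc^2/d\rho$.

The three quantities in \eqref{mono} are affine in $d\tau/d\ln x$, with slopes $-\lambda\,\partial_\tau\ln\phi$, $\partial_\tau p_E$ and $\partial_\tau q_E$. They are bounded below, so the slopes vanish. Then $\partial_\tau\zeta=0$ by \eqref{zeta}. Differentiating \eqref{wE} with respect to $\tau$ now gives $\F_T=0$. The theory therefore defines a map $(p,q)\mapsto(p_E,q_E)$ that does not depend on the equation of state.

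\emph{Step 2: the map preserves area.} By \eqref{mono}, its Jacobian matrix sends every vector with positive components to one with non-negative components. So its four entries are non-negative.

Eq.~\eqref{first} holds in an open cone of directions. Its two outer members are therefore equal as one-forms on $\D$. Because $-d\rho/w=dp/w-d\ln w$, for both actions we have $d(dL/w)=dp\wedge dq/w^2$, and likewise in the Einstein frame. The exterior derivative of \eqref{first} is then
\begin{equation}\label{area}
\frac{dp_E\wedge dq_E}{w_E^2}=\frac{dp\wedge dq}{w^2}.
\end{equation}
The Jacobian determinant is $w_E^2/w^2>0$. As the entries are non-negative, both diagonal entries are positive.

\emph{Step 3: construction of $Z$.} Put $y=q_E$. Since $\partial y/\partial q>0$ and $\D$ is convex, $(p,y)$ are global coordinates on $\D$. We use the classical construction of a generating function for an area-preserving map \cite{Arnold}. By \eqref{area},
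\[
d\left(\frac{2dp}{w}+\frac{dy}{w_E}\right)=\frac{2\,dp\wedge dq}{w^2}-\frac{2\,dp_E\wedge dq_E}{w_E^2}=0 .
\]
So the one-form in brackets equals $d\ln Z$, for a positive $Z$ that is unique up to a constant factor. This gives \eqref{Zmap}, together with $Z_p>0$ and $Z_y>0$. By \eqref{first} and \eqref{pot}, exactly one choice of the factor gives \eqref{Zphi}.

By \eqref{jac}, the inequalities $\partial y/\partial q>0$, $\partial y/\partial p\ge0$ and $\partial p_E/\partial q\ge0$ give in turn $\Delta>0$, $Z_{pp}\ge0$ and $Z_{yy}\le0$. Hence $Z$ is a generating function. By \eqref{Eaction} and \eqref{trace}, the difference $\F-\phi_Z\R/2\kappa^2-\phi_Z^2\ell_Z$ and its $\R$-derivative vanish at $\R=\zeta_Z$. Taylor's formula gives \eqref{normal}.

\emph{Step 4: the converse.} Let $Z$ be a generating function and define $\F$ by \eqref{normal}. We omit the subscript $Z$. The term with $\mathcal K$ vanishes on $\R=\zeta$ together with its first derivatives. Differentiating at fixed $\R$, and then using \eqref{zeta} and \eqref{pot}, we find on this surface
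\[
\F_L\,dL+\F_T\,dT=\frac{\zeta\,d\phi}{2\kappa^2}+d(\phi^2\ell)
=\phi^2\left(d\ell+\eta\lambda w_E\,d\ln\phi\right)=\frac{\phi^2w_E}{w}\,dL .
\]
Thus $\F_T=0$ and $\F_L=\phi^2w_E/w$. The left side of the trace equation \eqref{trace} becomes $-\phi\zeta/2\kappa^2-2\phi^2\ell+\eta\lambda\phi^2w_E$, which vanishes by \eqref{zeta}. So $\zeta_Z$ is a root. The quantities \eqref{Eaction} and \eqref{wE} on it are those defined by $Z$, whatever $\mathcal K$ is.

Condition (i) is immediate. Along a causal curve, \eqref{jac} and \eqref{Zcond} give $dy>0$ and then $dp_E>0$. This proves $0<c_E^2<1$ and, through \eqref{first}, condition (ii). Eq.~\eqref{sound} is the ratio $dp_E/dy$, evaluated with $dq=(c^{-2}-1)dp$.

Finally, for $\mathcal K=0$ the trace equation is affine in $\zeta$, with slope
\[
-\frac{\phi}{2\kappa^2}\left(1-\lambda\frac{d\ln\phi}{d\ln x}\right)=-\frac{\phi}{2\kappa^2}\frac{d\ln x_E}{d\ln x}\neq0 .
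\]
The root is therefore unique and simple.
\end{proof}

The Einstein--Euler system is locally well posed for smooth data with $w_E>0$ and $0<c_E^2\le1$ \cite{CB}. An admissible theory inherits this property for every causal fluid with states in $\D$, since the physical fields are smooth algebraic functions of those in \eqref{EE}.

The result has a simple geometric meaning. Causal equations of state are the timelike curves of the two-dimensional Lorentzian metric $-dp\,dq/w^2$. An admissible theory is an area-preserving map of this geometry that sends timelike curves to timelike curves with the same time orientation.

\subsection{Excluded and allowed models}

The condition $\F_T=0$ already excludes, for example, $f=\R+\alpha T$ and $f=\R+\alpha LT$ with $\alpha\ne0$. It also shows that in admissible theories the term $f_T\,\delta T/\delta g^{\mu\nu}$ drops out of the field equations. It does not forbid $f$ from depending on $T$ away from the branch.

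We say that a theory \emph{is GR on} $\D$ if $Z$ is affine. By \eqref{Zmap} and \eqref{Zphi}, $\phi$ is then constant, and \eqref{EE} is Einstein's equation for the original fluid, up to a rescaled Newton constant and a cosmological constant.

\begin{corollary}\label{rigid}
An admissible theory with $\F_L$ constant on its branch is GR on $\D$. In particular, GR is the only admissible Palatini $f(R)$ or $f(R,T)$ theory, however small $\D$ is.
\end{corollary}

\begin{proof}
The value $\F_L=\phi^2w_E/w$ equals $Z_pZ_y/2$ in case (S) and $(2/Z_pZ_y)^{1/3}$ in case (B). So $Z_pZ_y$ is constant. Differentiating it in $p$ and in $y$ gives
\[
Z_{py}=-\frac{Z_y}{Z_p}Z_{pp}\le0,\qquad Z_{py}=-\frac{Z_p}{Z_y}Z_{yy}\ge0 .
\]
All second derivatives of $Z$ therefore vanish. For $f(R,T)$ theories, $\F_L=1$.
\end{proof}

Once $f$ depends on $L$ there are many solutions. The following ones are admissible on the whole quadrant.

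In case (B), take $Z=2A(p)+y$, with any smooth $A$ such that $A(0)=0$, $A'(0)=1$ and $A''\ge0$. Then $\Delta=2A'$ and $y=A'w-2A$, so $Z$ is a generating function. We obtain
\begin{equation}
\phi=(A')^{-2/3},\qquad p_E=A,\qquad \rho_E=A'w-A,\qquad \frac1{c_E^2}=\frac1{c^2}+\frac{wA''}{A'} .
\end{equation}
For $A=p+\epsilon p^2/2$ with $\epsilon>0$, Eq.~\eqref{normal} with $\mathcal K=0$ reads
\begin{equation}\label{modelB}
\F=\frac{\phi\,\R}{2\kappa^2}+\sqrt\phi\,L-\frac{\epsilon}{18}\,\phi^2(T-L)^2,\qquad
\phi=\left[1+\frac{\epsilon}{3}(T-L)\right]^{-2/3}.
\end{equation}
This model depends on all three arguments. For dust it has $\phi=1$, $\rho_E=\rho$ and $p_E=0$, so it coincides exactly with GR. The coupling $\sqrt\phi\,L$ is the one introduced by Minazzoli and Hees \cite{MH} to make a dynamical scalar field respond only to pressure.

In case (S), which is the choice $L=p$ of \cite{source}, take $Z=2p+y/(1+\epsilon p)$ with $\epsilon>0$, on $0<y<2(1+\epsilon p)^2/\epsilon$. Then
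\[
\Delta=\frac{2(1+2\epsilon p)}{(1+\epsilon p)^2},\qquad q=\frac{2y(1+2\epsilon p)}{2(1+\epsilon p)^2-\epsilon y}.
\]
Conditions \eqref{Zcond} hold, and $q$ covers $(0,\infty)$ for each $p$. We find $\phi=1/(1+\epsilon p)$ and $p_E=p(1+\epsilon p)$, which gives
\begin{equation}\label{modelS}
f=\frac{\R-2\kappa^2\epsilon L^2}{1+\epsilon L}.
\end{equation}

\subsection{Electromagnetic fields}

The classification concerns one fluid. A Maxwell term $\mathcal M=-F_{\alpha\beta}F^{\alpha\beta}/4$ placed outside $f$ passes unchanged to the Einstein frame, by conformal invariance. The situation is different if it is included in $L$. Our argument is modelled on the strong-field obstruction found for nonlinear electrodynamics in \cite{SPL}.

\begin{theorem}\label{maxwell}
Suppose that a theory is admissible on $\D$ and is not GR there, and replace $L$ by $L+\mathcal M$. Then, for some fluid state in $\D$, sufficiently strong parallel electric and magnetic fields make the equations non-hyperbolic with respect to time in the fluid rest frame.
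\end{theorem}

\begin{proof}
The Maxwell field does not contribute to $T$, and $\mathcal M=\phi^2\mathcal M_E$. When $\mathcal M=0$, the arguments of $f$ are those of the fluid alone, whatever the field strength. By regularity, condition (ii) and the implicit function theorem, $\zeta$ and $\phi$ can be eliminated for small $\mathcal M_E$. This gives $\ell(x_E,s,\mathcal M_E)$, with $\partial\ell/\partial\mathcal M_E=\F_L$.

It is enough to consider isentropic potential flows. Their Lagrangian is a function $P(X,\mathcal M_E)$ of $X=-\frac12h^{\alpha\beta}\partial_\alpha\theta\,\partial_\beta\theta=\mu_E^2/2$. In case (S), $P=\ell$. In case (B), $P$ is the Legendre transform of $-\ell$ with respect to $n_E$, which exists because $c_E^2>0$. In both cases $P_X>0$ and $P_{\mathcal M}=\F_L$ at $\mathcal M_E=0$. By Corollary \ref{rigid}, $\F_L$ is not constant, so it varies along some causal direction. We choose a state and an equation of state for which $P_{X\mathcal M}\ne0$.

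Matter is minimally coupled to $h$, so the metric decouples from the principal part of the matter equations. That part follows from the quadratic Lagrangian
\[
-P_X(\partial\delta\theta)^2-\tfrac12P_{\mathcal M}\,\delta F_{\alpha\beta}\delta F^{\alpha\beta}
+P_{XX}(\delta X)^2+2P_{X\mathcal M}\,\delta X\,\delta\mathcal M+P_{\mathcal M\mathcal M}(\delta\mathcal M)^2,
\]
where $\delta X=-\partial\theta\cdot\partial\delta\theta$ and $\delta\mathcal M=-F^{\alpha\beta}\partial_\alpha\delta A_\beta$. Put $b^\alpha=k_\beta F^{\beta\alpha}$, so that $b\cdot k=0$. For $\delta\theta=\vartheta e^{ik\cdot x}$ and $\delta A_\alpha=\sigma b_\alpha e^{ik\cdot x}$, the equations reduce to
\begin{align*}
\left[P_Xk^2-P_{XX}(k\cdot\partial\theta)^2\right]\vartheta&=P_{X\mathcal M}\,(k\cdot\partial\theta)\,b^2\sigma,\\
\left[P_{\mathcal M}k^2-P_{\mathcal M\mathcal M}\,b^2\right]\sigma&=P_{X\mathcal M}\,(k\cdot\partial\theta)\,\vartheta .
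\end{align*}

In the rest frame, take electric and magnetic fields along the third axis with equal magnitude $B$, so that $\mathcal M=0$. For $k_\alpha=(-\omega,1,0,0)$ we have $b^2=B^2(1+\omega^2)$, and $b$ is not parallel to $k$, so the mode is not pure gauge. With $Q=P_X(1-\omega^2)-2XP_{XX}\omega^2$, the characteristic equation is
\begin{equation}\label{char}
P_{\mathcal M}(1-\omega^2)\,Q-B^2(1+\omega^2)\left[P_{\mathcal M\mathcal M}\,Q+2XP_{X\mathcal M}^2\,\omega^2\right]=0 .
\end{equation}
The derivatives of $P$ do not depend on $B$. The polynomial in square brackets is not identically zero: at $\omega=0$ it equals $P_{\mathcal M\mathcal M}P_X$, and if this vanishes it reduces to $2XP_{X\mathcal M}^2\omega^2$. Divide \eqref{char} by $B^2$ and let $B\to\infty$. By Hurwitz's theorem, one root tends to $\omega=i$. This root is non-real for large $B$.
\end{proof}

A causal theory is hyperbolic with respect to every timelike direction, so none of these theories is causal for all field strengths. The non-real roots appear only in strong fields. At $B=0$ the roots of \eqref{char} are $\pm1$ and $\pm c_E$, which are simple and remain real for small $B$.

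\section{The Newtonian limit and the surface of stars}\label{sec:nl}

We return to a single fluid and consider admissible theories with a regular vacuum. By this we mean that $\D$ contains all states of the quadrant near $p=q=0$, that these correspond to $(p,y)$ near the origin, and that $Z$ extends smoothly there with
\begin{equation}\label{vac}
Z=2p+y+O(p^2+y^2).
\end{equation}
This normalization sets $\phi=1$ in vacuum, fixes Newton's constant and removes the cosmological constant. To first order, $p_E=p$ and $\rho_E=\rho$. Define
\begin{equation}\label{chi}
\chi=\frac{\partial\phi}{\partial q}\bigg|_{p=q=0}=
\begin{cases}
Z_{yy}(0,0) & \text{(S)},\\
\frac13\left[Z_{yy}(0,0)-Z_{py}(0,0)\right] & \text{(B)}.
\end{cases}
\end{equation}

For a weak static source with $p\ll\rho$, Eq.~\eqref{EE} gives $h_{00}=-(1+2\Phi_E)$ and $h_{ij}=(1-2\Phi_E)\delta_{ij}$, with $\nabla^2\Phi_E=4\pi\rho$. The Poisson equation of \cite{source} is written for this auxiliary metric. The physical metric is $g=h/\phi$, with $\phi=1+\chi\rho$. Writing $g_{00}=-(1+2\Phi)$ and $g_{ij}=(1-2\Psi)\delta_{ij}$, we obtain to first order
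\begin{equation}\label{poisson}
\nabla^2\Phi=4\pi\rho-\frac{\chi}{2}\nabla^2\rho,\qquad
\nabla^2\Psi=4\pi\rho+\frac{\chi}{2}\nabla^2\rho .
\end{equation}
Terms of this form are familiar in theories with auxiliary fields \cite{Barr,PSV}. Here they can be absent without the theory being GR: both \eqref{modelB} and \eqref{modelS} have $\chi=0$, because $\phi$ depends only on $p$.

The same coefficient controls the fully relativistic problem of \cite{BSM}. Below, $C^{1,1}$ means having Lipschitz first derivatives, so that the curvature is bounded and has no surface layer.

\begin{theorem}\label{stars}
Consider an admissible theory with a regular vacuum and the polytrope $p=Kn^\gamma$, $\rho=n+p/(\gamma-1)$, with $4/3<\gamma\le2$. For every central density up to which the polytrope lies in $\D$, there is a static spherical star of finite radius with a Schwarzschild exterior.

If $\gamma\le3/2$ or $\chi=0$, the physical metric is $C^{1,1}$ across the surface. If $\chi\ne0$, its scalar curvature is unbounded there for $3/2<\gamma<2$ and contains a surface delta function for $\gamma=2$.
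\end{theorem}

\begin{proof}
Put $N=1/(\gamma-1)\in[1,3)$ and $v=n^{1/N}$. Then $p=Kv^{N+1}$ and $q=v^N+(N-1)Kv^{N+1}$, so the polytrope is causal. For any function $Y(p,q)$ that is smooth at the origin, the chain rule gives, as $v\to0$,
\begin{equation}\label{exp}
Y_v=NY_q(0)\,v^{N-1}+O(v^N),\qquad Y_{vv}=N(N-1)Y_q(0)\,v^{N-2}+O(1).
\end{equation}
By \eqref{pot},
\[
\psi\equiv\int_0^{p_E}\frac{dp_E}{w_E}=\ln\left[1+(N+1)Kv\right]-\frac12\ln Z_y .
\]
At $v=0$, the derivative $\psi_v$ equals $(N+1)K$ if $N>1$ and $2K-Z_{yy}(0,0)/2$ if $N=1$. It is positive in both cases. Thus $\rho_E/\psi^N$ has a positive limit at the vacuum.

In terms of the areal radius $r$ of $h$, with $h_{rr}=(1-2m/r)^{-1}$ and $h_{tt}\propto e^{-2\psi}$ inside the star, the equations are
\begin{equation}\label{tov}
m'=4\pi r^2\rho_E,\qquad \psi'=-\frac{m+4\pi r^3p_E}{r(r-2m)} .
\end{equation}
The function $\rho_E(p_E)$ is continuous and non-negative for $p_E\ge0$, and smooth with positive derivative for $p_E>0$. Under these hypotheses, Rendall and Schmidt \cite{RS} showed that each central density gives a unique regular solution with $r>2m$. It either reaches $\psi=0$ at a finite radius, where it joins a Schwarzschild exterior, or extends to all $r$.

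We exclude the second case by the argument of \cite{RR}. In that case $\psi'\le-m/r^2$ would imply $\psi(r)\ge m(r)/r$. With $\bar N=\max(N,2)$, we have $\rho_E\ge C\psi^{\bar N}$ throughout the star for some $C>0$. Hence $m^{-\bar N}m'\ge4\pi Cr^{2-\bar N}$. On $[1,\infty)$ the left side has a finite integral and the right side does not, since $1<\bar N<3$. So the radius is finite.

At the surface, \eqref{tov} shows that $\psi'\ne0$ and that $\psi''$ is bounded. By \eqref{exp}, $\rho_E$ and $p_E$ are Lipschitz and vanish there, so $h$ is $C^{1,1}$. It remains to examine $\phi$, which equals $1$ outside. We have
\[
\phi''=\phi_{\psi\psi}\,\psi'^2+\phi_\psi\,\psi'',\qquad
\phi_{\psi\psi}=\frac{\phi_{vv}}{\psi_v^2}-\frac{\phi_v\psi_{vv}}{\psi_v^3},\qquad
\psi_{vv}=O(v^{N-2})+O(1).
\]
If $N\ge2$ or $\chi=0$, Eq.~\eqref{exp} shows that $\phi_v\to0$ and that $\phi_{\psi\psi}$ is bounded. Then $\phi$ and $g=h/\phi$ are $C^{1,1}$.

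If $\chi\ne0$ and $1<N<2$, the first term of $\phi_{\psi\psi}$ diverges as $v^{N-2}$, while the second is $O(v^{2N-3})=o(v^{N-2})$. So $\phi''$ diverges and $\phi'$ stays bounded. If $\chi\neq0$ and $N=1$, then $\phi'$ jumps at the surface. The last two claims now follow from
\[
R(g)=\phi\left[R(h)+3\Box_h\ln\phi-\tfrac32h^{\alpha\beta}\partial_\alpha\ln\phi\,\partial_\beta\ln\phi\right].\qedhere
\]
\end{proof}

The analytic models \eqref{modelB} and \eqref{modelS} therefore have stars of bounded curvature in the whole range $3/2<\gamma<2$ covered by the $f(R)$ no-go theorem. This range includes the degenerate non-relativistic gas, $\gamma=5/3$.

\section{Friedmann-like equations}\label{sec:cos}

Let $g$ be the flat Friedmann--Lema\^itre--Robertson--Walker metric, with scale factor $a(t)$ and $H=\dot a/a$. Then $h$ has the same form, with $a_E=\sqrt\phi\,a$ and $dt_E=\sqrt\phi\,dt$. Setting $\mathcal H=H+\dot\phi/2\phi$, Eq.~\eqref{EE} gives
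\begin{equation}\label{fried}
3\mathcal H^2=\kappa^2\phi\,\rho_E,\qquad 2\dot{\mathcal H}-\frac{\dot\phi}{\phi}\,\mathcal H=-\kappa^2\phi\,w_E .
\end{equation}
The conservation law $d\rho_E=-3w_E\,d\ln a_E$ removes the time derivative of $\phi$:
\begin{equation}\label{H2}
H^2=\frac{\kappa^2}{3}\,\phi\,\rho_E\left(1+\frac32\,w_E\frac{d\ln\phi}{d\rho_E}\right)^2,\qquad
a\propto\phi^{-1/2}\exp\left(-\int\frac{d\rho_E}{3w_E}\right).
\end{equation}
The expansion history thus follows by quadrature from $Z$ and the equation of state.

As a check, take $f=\R+\alpha L$ with $L=p$, which only rescales Newton's constant. Eq.~\eqref{H2} gives $3H^2=(\kappa^2+\alpha/2)\rho$, as it must. Eq.~(33) in the arXiv version of \cite{source} gives $3H^2=\kappa^2\rho-\alpha(\rho-3p)/8$ for this model, so \eqref{fried} should be used in its place.

For the model \eqref{modelB}, we find
\begin{equation}
H^2=\frac{\kappa^2}{3}\,\frac{(1+\epsilon p)^{4/3}\left[(1+\epsilon p)\rho+\epsilon p^2/2\right]}{\left(1+\epsilon p+\epsilon c^2w\right)^2}.
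\end{equation}
For dust this is the equation of GR. For a radiation fluid, $3H^2=\kappa^2\rho\,[1-13\epsilon\rho/18+O(\epsilon^2\rho^2)]$. The model therefore departs from GR only at early times.

Finally, adiabatic scalar perturbations of $h$ obey the standard equation \cite{MFB}, in which the comoving wavenumber $k$ appears only through $c_E^2k^2$. If $c_E^2<0$, short modes grow at the unbounded rate $|c_E|k$ in conformal time. By \eqref{sound}, this never happens in an admissible theory.

\section{Final remarks}\label{sec:fr}

We have classified the Palatini $f(R,\Lm,T)$ theories that are stable and causal for every causal perfect fluid. They are given by \eqref{normal}, with $Z$ subject to \eqref{Zcond}. Couplings to $\Lm$ are indispensable, since the $f(R)$ and $f(R,T)$ subclasses contain only GR. With such couplings one can also retain the ordinary Poisson equation and stellar surfaces of bounded curvature.

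The results concern regular branches and the two fluid actions of Section \ref{sec:br}. A theory that is not admissible may still behave well for particular equations of state. We have not studied mixtures of fluids or compared the models with data. Theorem \ref{maxwell} shows that the matter content matters: in an admissible theory other than GR, the Maxwell field must be kept outside $f$ or restricted in strength. Eqs.~\eqref{poisson}, \eqref{tov} and \eqref{H2} provide what is needed to constrain $Z$ with stellar and cosmological observations.

\section*{Data availability}
This work is analytical and uses no data.

\begin{thebibliography}{99}
\bibitem{sn} A.G. Riess et al., Astron. J. \textbf{116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. \textbf{517}, 565 (1999).
\bibitem{HL} T. Harko, F.S.N. Lobo, Eur. Phys. J. C \textbf{70}, 373 (2010).
\bibitem{HLNO} T. Harko, F.S.N. Lobo, S. Nojiri, S.D. Odintsov, Phys. Rev. D \textbf{84}, 024020 (2011).
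\bibitem{HH} Z. Haghani, T. Harko, Eur. Phys. J. C \textbf{81}, 615 (2021).
\bibitem{HKL} T. Harko, T.S. Koivisto, F.S.N. Lobo, Mod. Phys. Lett. A \textbf{26}, 1467 (2011).
\bibitem{Wu} J. Wu, G. Li, T. Harko, S.-D. Liang, Eur. Phys. J. C \textbf{78}, 430 (2018).
\bibitem{Barr} E. Barrientos, F.S.N. Lobo, S. Mendoza, G.J. Olmo, D. Rubiera-Garcia, Phys. Rev. D \textbf{97}, 104041 (2018), arXiv:1803.05525.
\bibitem{source} J.G. de Lima J\'unior, P.H.R.S. Moraes, E. Brito, J.A.S. Fortunato, \emph{The Palatini formalism of the $f(R,\Lm,T)$ theory of gravity}, arXiv:2411.15615.
\bibitem{Flanagan} \'E.\'E. Flanagan, Phys. Rev. Lett. \textbf{92}, 071101 (2004).
\bibitem{Afonso} V.I. Afonso, C. Bejarano, J. Beltr\'an Jim\'enez, G.J. Olmo, E. Orazi, Class. Quantum Grav. \textbf{34}, 235003 (2017), arXiv:1705.03806.
\bibitem{CV} S. Capozziello, S. Vignolo, Class. Quantum Grav. \textbf{26}, 175013 (2009), arXiv:0904.3686.
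\bibitem{KK} T. Koivisto, H. Kurki-Suonio, Class. Quantum Grav. \textbf{23}, 2355 (2006).
\bibitem{BSM} E. Barausse, T.P. Sotiriou, J.C. Miller, Class. Quantum Grav. \textbf{25}, 062001 (2008), arXiv:gr-qc/0703132.
\bibitem{Olmo} G.J. Olmo, Phys. Rev. D \textbf{78}, 104026 (2008), arXiv:0810.3593.
\bibitem{Mana} A. Mana, L. Fatibene, M. Ferraris, \emph{A further study on Palatini $f(R)$-theories for polytropic stars}, arXiv:1505.06575.
\bibitem{FC} S.B. Fisher, E.D. Carlson, Phys. Rev. D \textbf{100}, 064059 (2019), arXiv:1908.05306.
\bibitem{Akarsu} \"O. Akarsu et al., \emph{Equivalence of matter-type modified gravity theories to general relativity with nonminimal matter interaction}, arXiv:2306.11717.
\bibitem{BA} C.G. B\"ohmer, E. Al-Nasrallah, \emph{Consistent energy-momentum trace couplings of fluids}, arXiv:2509.24843.
\bibitem{BJA} C.G. B\"ohmer, E. Jensko, E. Al-Nasrallah, \emph{Non-minimal fluid Lagrangian couplings}, arXiv:2605.16220.
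\bibitem{Schutz} B.F. Schutz, Phys. Rev. D \textbf{2}, 2762 (1970).
\bibitem{Brown} J.D. Brown, Class. Quantum Grav. \textbf{10}, 1579 (1993).
\bibitem{Arnold} V.I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd edn. (Springer, 1989).
\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations} (Oxford University Press, 2009), Chap. IX.
\bibitem{MH} O. Minazzoli, A. Hees, Phys. Rev. D \textbf{88}, 041504 (2013), arXiv:1308.2770.
\bibitem{SPL} G.O. Schellstede, V. Perlick, C. L\"ammerzahl, Ann. Phys. (Berlin) \textbf{528}, 738 (2016), arXiv:1604.02545.
\bibitem{PSV} P. Pani, T.P. Sotiriou, D. Vernieri, Phys. Rev. D \textbf{88}, 121502 (2013).
\bibitem{RS} A.D. Rendall, B.G. Schmidt, Class. Quantum Grav. \textbf{8}, 985 (1991).
\bibitem{RR} T. Ramming, G. Rein, SIAM J. Math. Anal. \textbf{45}, 900 (2013).
\bibitem{MFB} V.F. Mukhanov, H.A. Feldman, R.H. Brandenberger, Phys. Rep. \textbf{215}, 203 (1992).
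\end{thebibliography}

\end{document}
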